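# A linear system for the generalized Liouville equation and magnetic stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ataei, Lundholm and Nguyen classified the finite-mass solutions of $-\Delta\psi=|f|^2e^\psi$ in the plane for polynomial $f$. They then applied this to the best constant in an interpolation inequality with a self-generated magnetic field. We give short proofs of both theorems in full. Both classification problems reduce to the compatibility condition of a linear $2\times2$ system whose coefficients stay smooth at the vortices, so no local representations or asymptotic estimates are required. The variational statements follow from a pointwise bound on the vector potential and a single weak limit, which also yield minimizers for every flux $0<\beta\le1/2$.

**Contents.** 1. Introduction and main results. 2. Generalized Liouville equation. 3. Magnetic stability.

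## 1. Introduction and main results

The subject of this paper is a pair of planar problems solved in [ALN24], one about a Liouville equation and one about a magnetic interpolation inequality. We reprove the two main results of that work, stated as Theorems 1 and 2 below, without using any of its lemmas.

We identify $\mathbb R^2$ with $\mathbb C$ and write $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. Integrals are over the plane unless indicated otherwise. For a pair of entire functions $P,Q$ we set
$$h=|P|^2+|Q|^2,\qquad W=P'Q-PQ',$$
and for polynomials $\deg(P,Q)=\max(\deg P,\deg Q)$.

### 1.1. The Liouville problem

The equation
$$-\Delta\psi=|f|^2e^\psi \tag{1.1}$$
says that the metric $|f|^2e^\psi|dz|^2$ has constant positive curvature, with conical points at the zeros of $f$.

**Theorem 1 (Generalized Liouville equation).** *Fix a polynomial $f\not\equiv0$.*

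*(i) A function $\psi\in L^1_{\rm loc}(\mathbb R^2;\mathbb R)$ with $\int|f|^2e^\psi<\infty$ solves (1.1) weakly if and only if*
$$\psi=\psi_{P,Q}:=\log8-2\log(|P|^2+|Q|^2)$$
*for coprime polynomials with $P'Q-PQ'=f$. Every such pair satisfies*
$$\int|f|^2e^{\psi_{P,Q}}=8\pi\deg(P,Q).$$

*(ii) Two pairs of polynomials, coprime or not, define the same function $\psi_{P,Q}$ exactly when they differ by a constant matrix in $\mathrm U(2)$.*

The proof is in Section 2.

Constant $f$ was treated in [CL91], and $f$ with one root in [PT01]. Horváthy and Yéra [HY98] proved that the developing map $P/Q$ is rational, assuming that it is single-valued and that the density decays. The shortest earlier argument known to us is that of Lin, Wei, Yang and Zhang [LWYZ16, Theorem 2.1], who compute the mass as a degree, as we do. They take single-valuedness and the asymptotics of $\psi$ as known. In [ALN24], single-valuedness is obtained by patching local representations from [CW94], and the asymptotics come from [CL93].

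Our proof needs neither input. We work with the first-order system
$$\bar\partial a=|b|^2,\qquad \bar\partial b=-\bar a\,b, \tag{1.2}$$
which is the compatibility condition of a linear system for $(P,\bar Q)$. The linear system is smooth on the whole plane, including at the zeros of $b$. Integrating it along lines therefore produces $P$ and $Q$ globally, and counting preimages shows that $P/Q$ is rational. The zero-curvature form of Liouville and vortex equations is well known; see [Dun95, RS17, Ros21]. Here it replaces the whole local analysis at the vortices.

### 1.2. The magnetic interpolation problem

Let $K(x)=x^\perp/|x|^2$, where $x^\perp=(-x_2,x_1)$, and let $A[\sigma]=K*\sigma$. For $\beta\in\mathbb R$ and $u\in H^1=H^1(\mathbb R^2;\mathbb C)$, define
$$\mathcal E_\beta[u]=\int\big|(\nabla+i\beta A[|u|^2])u\big|^2,\qquad 
\gamma_*(\beta)=\inf\Big\{\frac{\mathcal E_\beta[u]}{\int|u|^4}:u\in H^1,\ \|u\|_2=1\Big\}.$$
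Then $C_{\rm LGN}:=\gamma_*(0)>0$ is the best constant in the Ladyzhenskaya–Gagliardo–Nirenberg inequality. Complex conjugation shows that $\gamma_*$ is even.

**Theorem 2 (Magnetic stability).**

*(i) The function $\gamma_*$ is Lipschitz, and*
$$\gamma_*(\beta)>\max\{C_{\rm LGN},2\pi\beta\}\quad(0<\beta<2),\qquad \gamma_*(\beta)=2\pi\beta\quad(\beta\ge2).$$

*(ii) All minimizers are smooth, and there is one for each $0<\beta\le1/2$. For $\beta\ge2$ the infimum is attained exactly when $\beta\in2\mathbb N$. The minimizers are then precisely the functions*
$$u_{P,Q}=\sqrt{\frac2{\pi\beta}}\;\frac{\overline{P'Q-PQ'}}{|P|^2+|Q|^2},$$
*with $P,Q$ coprime, linearly independent polynomials and $\deg(P,Q)=\beta/2$.*

*(iii) Two such pairs define the same minimizer exactly when they differ by a positive multiple of a matrix in $\mathrm{SU}(2)$.*

The proof is in Section 3.

**Remark 1.1 (Range of existence).** In [ALN24] existence is asserted for small $\beta$, with an explicit range of about $\beta\le0.02$. Like that paper, we make no claim of existence on the whole interval $(0,2)$.

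The functions $u_{P,Q}$ are the solitons of Jackiw and Pi [JP90]. The non-strict lower bounds in (i) are the diamagnetic and Bogomolnyi inequalities; see [LR15]. The idea of using the monotonicity of $\gamma_*(\beta)/\beta$ comes from [ALN24]. Our argument is shorter for three reasons.

- Equality in the Bogomolnyi bound is already the system (1.2). No superpotential or growth estimate is needed.
- The vector potential is bounded pointwise by a one-line estimate. This replaces the three-body Hardy inequality of [LR15].
- With the mass constraint relaxed to an inequality, the infimum is always attained. Both strict inequalities and the existence statement are read off from this one minimizer, in place of the concentration-compactness trichotomy.

The last step uses standard devices: relaxation as in [LS77], translations as in [Lie83], and splitting as in [BL83]. We prove what we need. The results quoted without proof are Picard's great theorem (avoidable by Remark 2.4) and textbook facts on linear ODEs, Sobolev spaces and interior elliptic regularity.

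### 1.3. Stability of the anyon gas

The stability theorem of [ALN24] is a reformulation of Theorem 2. It concerns the energy $\mathcal E_\beta[u]-\gamma\int|u|^4+\int V|u|^2$ with $\|u\|_2=1$, where $V$ is smooth and bounded below.

By the definition of $\gamma_*$, this energy is at least $\int[(\gamma_*(\beta)-\gamma)|u|^4+V|u|^2]$. Hence it is bounded below if $\gamma\le\gamma_*(\beta)$. If $\gamma>\gamma_*(\beta)$, the first two terms have a negative sum for some $u\in C_c^\infty$, and the dilations $\lambda u(\lambda x)$ drive the energy to $-\infty$ as $\lambda\to\infty$. For $V=0$ and $\gamma=\gamma_*(\beta)$ the infimum is zero, and the ground states are the minimizers of Theorem 2.

## 2. Generalized Liouville equation

We first solve (1.2) and then deduce Theorem 1.

### 2.1. Preliminary observations

The first lemma is the argument of Brezis and Merle [BM91].

**Lemma 2.1 (Regularity).** *A weak solution $\psi\in L^1_{\rm loc}$ of (1.1) with $\mu:=|f|^2e^\psi\in L^1$ is smooth.*

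*Proof.* Around any point choose a disc $B$ with $0<m:=\int_B\mu<2\pi$. In $B$, the function $\psi$ differs by a harmonic function from
$$\psi_1(z)=-\frac1{2\pi}\int_B\log|z-w|\,\mu(w)\,dw.$$
Jensen's inequality for the probability measure $\mu/m$ gives
$$e^{2\psi_1(z)}\le\frac1m\int_B|z-w|^{-m/\pi}\mu(w)\,dw.$$
The right side is integrable on $B$, since $m/\pi<2$. Thus $\mu\in L^2_{\rm loc}$ and $\psi\in H^2_{\rm loc}$. For $k\ge2$, $\psi\in H^k_{\rm loc}$ implies $\mu\in H^k_{\rm loc}$, and hence $\psi\in H^{k+2}_{\rm loc}$. ∎

**Proposition 2.2 (Linearization).** *Smooth functions $a,b\colon\mathbb C\to\mathbb C$ solve (1.2) if and only if*
$$a=\partial\log h,\qquad b=W/h \tag{2.1}$$
*for entire functions $P,Q$ without common zeros.*

*Proof.* Suppose that (2.1) holds. Then $\bar\partial b=-W\bar\partial h/h^2=-\bar ab$, and Lagrange's identity gives
$$h^2\,\bar\partial a=h\,(|P'|^2+|Q'|^2)-|P'\bar P+Q'\bar Q|^2=|W|^2.$$

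Conversely, suppose that (1.2) holds, and consider the operators
$$L=\partial-\begin{pmatrix}a&b\\0&0\end{pmatrix},\qquad \tilde L=\bar\partial-\begin{pmatrix}0&0\\-\bar b&\bar a\end{pmatrix}.$$
They commute, because
$$[L,\tilde L]=\begin{pmatrix}\bar\partial a-|b|^2&\bar\partial b+\bar ab\\ \partial\bar b+a\bar b&|b|^2-\partial\bar a\end{pmatrix}=0.$$
So $L_1=L+\tilde L$ and $L_2=i(L-\tilde L)$ also commute, and each $L_k$ is $\partial_k$ minus a smooth matrix.

Solve the linear ODE $L_1Y=0$ on the real axis with $Y(0)=(1,0)^T$. Extend $Y$ to the plane by solving $L_2Y=0$ on vertical lines. The result is smooth and nowhere zero. Since $L_2(L_1Y)=0$ and $L_1Y$ vanishes on the real axis, $L_1Y$ vanishes everywhere. Hence $LY=\tilde LY=0$.

With $Y=(P,\bar Q)^T$, these equations say that $P$ and $Q$ are entire and
$$P'=aP+b\bar Q,\qquad Q'=aQ-b\bar P.$$
It follows that $\partial h=P'\bar P+Q'\bar Q=ah$ and $W=bh$. ∎

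**Proposition 2.3 (Finite mass).** *Let $b\not\equiv0$ be given by (2.1). Then $b\in L^2$ if and only if $(P,Q)=e^g(p,q)$ with $g$ entire and $p,q$ coprime polynomials. In that case*
$$\int|b|^2=\pi\deg(p,q).$$

*Proof.* Since $W\not\equiv0$, the meromorphic function $G=P/Q$ is nonconstant. Let $n(w)$ count the solutions of $G(z)=w$ with multiplicity. The Jacobian of $G$ is $|G'|^2$, so a change of variables gives
$$\int|b|^2=\int\frac{|G'|^2}{(1+|G|^2)^2}=\int\frac{n(w)}{(1+|w|^2)^2}\,dw.$$
By Picard's great theorem, a meromorphic function on $\mathbb C$ that is not rational takes every value infinitely often, with at most two exceptions. The integral is then infinite.

If instead $G=p/q$ in lowest terms, then $n=\deg(p,q)$ almost everywhere, and the integral equals $\pi\deg(p,q)$. Neither pair has a common zero, so $P/p=Q/q$ is entire and zero-free, and thus of the form $e^g$. ∎

**Remark 2.4 (Avoiding Picard's theorem).** Suppose that $\int|b|^2=\pi d<\infty$. Since $\Delta\log h=4|b|^2$, the mean of $\log h$ over $|z|=r$ is at most $2d\log r+O(1)$. Jensen's formula and the bound $|P-wQ|^2\le(1+|w|^2)h$ give $n(w)\le d$ for all $w$. Choose $w_0$ maximizing $n$, and a disc containing its preimages. Every $w$ near $w_0$ has at least as many preimages in that disc, hence none outside it. So $1/(G-w_0)$ is bounded near infinity, and $G$ is rational.

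### 2.2. Proof of Theorem 1

#### 2.2.1. Sufficiency

Let $P,Q$ be coprime polynomials with $W=f$, and define $a,b$ by (2.1). By Proposition 2.2,
$$-\Delta\psi_{P,Q}=8\,\bar\partial a=8|b|^2=|f|^2e^{\psi_{P,Q}}.$$
By Proposition 2.3, the integral of the right side is $8\pi\deg(P,Q)$.

#### 2.2.2. Necessity

Let $\psi$ be a weak solution of finite mass. It is smooth by Lemma 2.1, and
$$a=-\tfrac12\partial\psi,\qquad b=fe^{\psi/2}/\sqrt8$$
solve (1.2) with $0\ne b\in L^2$. Propositions 2.2 and 2.3 provide a pair $(P,Q)=e^g(p,q)$ satisfying (2.1).

The real function $\log h+\psi/2$ is annihilated by $\partial$, so it is constant. Multiplying $(P,Q)$ by a positive number does not affect (2.1), so we may assume that $h=\sqrt8\,e^{-\psi/2}$. Then $\psi=\psi_{P,Q}$ and $W=bh=f$.

Finally, $f=e^{2g}(p'q-pq')$ shows that $e^{2g}$ is a rational function without zeros or poles in $\mathbb C$. Thus $g$ is constant, and $P,Q$ are coprime polynomials.

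#### 2.2.3. Symmetry

This is the simplest case of Calabi's rigidity argument [Cal53]. Write $(P,Q)=\sum_jc_jz^j$ with $c_j\in\mathbb C^2$, so that
$$h=\sum_{j,k}\langle c_j,c_k\rangle z^j\bar z^k.$$
Two pairs therefore have the same $h$ exactly when their coefficient vectors $c_j$ and $\tilde c_j$ have the same Gram matrix. This holds exactly when $c_j\mapsto\tilde c_j$ defines a linear isometry between their spans. Every such isometry extends to an element of $\mathrm U(2)$. ∎

## 3. Magnetic stability

After collecting estimates, we prove that minimizers are smooth and identify the cases of equality in the Bogomolnyi bound. We then treat the ranges $\beta\ge2$ and $0<\beta<2$, and finish with the symmetries.

### 3.1. Preliminaries on magnetic inequalities

Since $K=\nabla^\perp\log|x|$, we have, in the sense of distributions,
$$\operatorname{div}A[\sigma]=0,\qquad\operatorname{curl}A[\sigma]=2\pi\sigma,\qquad\Delta A[\sigma]=2\pi\nabla^\perp\sigma. \tag{3.1}$$

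Cutting $K$ at $|x|=1$ shows that $K\in L^{3/2}+L^3$. Hence, for $\sigma\in L^{3/2}\cap L^3$, the field $A[\sigma]$ is continuous, tends to zero at infinity, and satisfies
$$\|A[\sigma]\|_\infty\le C(\|\sigma\|_{3/2}+\|\sigma\|_3). \tag{3.2}$$
In particular, $u\mapsto(\nabla+i\beta A[|u|^2])u$ is a continuous polynomial map from $H^1$ to $L^2$.

We also use the polar decomposition
$$(\nabla+i\beta A[|u|^2])u=\frac u{|u|}\big(\nabla|u|+i\eta\big),\qquad \mathcal E_\beta[u]=\|\nabla|u|\|_2^2+\|\eta\|_2^2, \tag{3.3}$$
where $\eta$ is a real vector field. On $\{u=0\}$, both $\nabla u$ and $\nabla|u|$ vanish almost everywhere, and we put $\eta=0$ there. By (3.3), $\gamma_*\ge C_{\rm LGN}$.

**Lemma 3.1 (Pointwise bound).** *For $u\in H^1$ with $\|u\|_2=1$ and all $\beta,\beta'\in\mathbb R$,*
$$\|A[|u|^2]\|_\infty\le2\|\nabla|u|\|_2,\qquad \mathcal E_{\beta'}[u]\le(1+2|\beta-\beta'|)^2\,\mathcal E_\beta[u]. \tag{3.4}$$
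*Consequently, $\gamma_*$ is locally Lipschitz.*

*Proof.* The first bound is the planar Coulomb uncertainty principle. Since $\operatorname{div}(y/|y|)=1/|y|$, integration by parts and density give
$$\int\frac{|u(y)|^2}{|y-x|}\,dy=-2\int|u|\,\frac{y-x}{|y-x|}\cdot\nabla|u|\,dy\le2\|\nabla|u|\|_2.$$
By (3.3), it follows that $\|A[|u|^2]u\|_2\le2\mathcal E_\beta[u]^{1/2}$. The triangle inequality in $L^2$ now gives the second bound. Taking infima, we obtain $|\log\gamma_*(\beta)-\log\gamma_*(\beta')|\le4|\beta-\beta'|$. ∎

For $\beta>0$ we absorb the flux into the mass by writing $v=\sqrt\beta\,u$. Set
$$Dv=(\nabla+iA[|v|^2])v,\qquad E(v)=\|Dv\|_2^2,\qquad M(v)=\|v\|_2^2,\qquad N(v)=\|v\|_4^4.$$
Then
$$\kappa(\beta):=\frac{\gamma_*(\beta)}\beta=\inf\Big\{\frac{E(v)}{N(v)}:M(v)=\beta\Big\}.$$
The dilation $v\mapsto\lambda v(\lambda\,\cdot)$ preserves $M$ and multiplies $E$ and $N$ by $\lambda^2$.

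**Lemma 3.2 (Splitting).** *Let $v\in H^1$ and $w_n\rightharpoonup0$ in $H^1$. For each $F\in\{E,M,N\}$,*
$$F(v+w_n)=F(v)+F(w_n)+o(1).$$

*Proof.* For $2\le p<\infty$, the sequence $w_n$ is bounded in $L^p$ and tends to zero in $L^p_{\rm loc}$, by Rellich's theorem. Hence $vw_n\to0$ in $L^p$ for $1\le p<\infty$. This settles $M$. It also settles $N$, whose cross terms are bounded pointwise by $C|vw_n|(|v|^2+|w_n|^2)$.

Next, $|w_n|^2\rightharpoonup0$ in $L^{3/2}$ and in $L^3$. So $A[|w_n|^2]$ is uniformly bounded and tends to zero pointwise. Dominated convergence gives
$$\|A[|w_n|^2]\varphi\|_2\to0\qquad\text{for every }\varphi\in L^2, \tag{3.5}$$
and therefore $Dw_n\rightharpoonup0$ in $L^2$. Now
$$D(v+w_n)-Dv-Dw_n=iA[2\operatorname{Re}\bar vw_n](v+w_n)+iA[|v|^2]w_n+iA[|w_n|^2]v.$$
All three terms tend to zero in $L^2$: the first by (3.2), the second because $A[|v|^2]$ vanishes at infinity, and the third by (3.5). Taking squared norms proves the claim for $E$. ∎

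### 3.2. Variational equation

**Lemma 3.3 (Smoothness of minimizers).** *For any $\beta\in\mathbb R$, a minimizer $u$ for $\gamma_*(\beta)$ is smooth.*

*Proof.* Put $A=A[|u|^2]$ and $j=\operatorname{Im}(\bar u\nabla u)+\beta A|u|^2$, so that $j\in L^1\cap L^{3/2}$. Write $K*j=K_1*j_1+K_2*j_2$.

The function $u$ minimizes $\mathcal E_\beta[u]-\gamma_*(\beta)\int|u|^4$ under the constraint $\|u\|_2=1$. A variation $\varphi\in C_c^\infty$ changes the density by $\sigma=2\operatorname{Re}\bar u\varphi$. Since $K$ is odd, the resulting change of $A$ contributes
$$2\beta\int j\cdot A[\sigma]=-2\beta\int\sigma\,(K*j)$$
to the first variation. The Lagrange multiplier rule thus gives, for some $\lambda\in\mathbb R$,
$$-\Delta u=2i\beta A\cdot\nabla u+\big(2\beta K*j-\beta^2|A|^2+2\gamma_*(\beta)|u|^2+\lambda\big)u. \tag{3.6}$$
Here $A\in L^\infty$, and $K*j\in L^3$ by Young's inequality. So the right side is in $L^2$, and $u\in H^2$.

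Suppose that $u\in H^k_{\rm loc}$ with $k\ge2$. Multiplication by an element of $H^k_{\rm loc}$ preserves both $H^k_{\rm loc}$ and $H^{k-1}_{\rm loc}$. By (3.1), convolution with $K$ gains one local derivative. We obtain in turn $A\in H^k_{\rm loc}$, $j\in H^{k-1}_{\rm loc}$ and $K*j\in H^k_{\rm loc}$. Then (3.6) gives $u\in H^{k+1}_{\rm loc}$, and induction finishes the proof. ∎

### 3.3. The Bogomolnyi identity

For $v\in H^1$, let $A=A[|v|^2]$ and $a_v=\frac12(A_2+iA_1)$. Then $a_v$ vanishes at infinity, and (3.1) gives
$$\bar\partial a_v=\tfrac\pi2|v|^2. \tag{3.7}$$

**Lemma 3.4 (Completing the square).** *For $v\in H^1$,*
$$\operatorname{Im}\int\overline{D_1v}\,D_2v=-\pi N(v),\qquad E(v)-2\pi N(v)=4\|\partial v+a_vv\|_2^2. \tag{3.8}$$
*In particular, $\kappa\ge2\pi$.*

*Proof.* By continuity we may take $v\in C_c^\infty$. The operators $D_k=\partial_k+iA_k$ satisfy $[D_1,D_2]=2\pi i|v|^2$, so integration by parts gives the first identity. The second follows by expanding the square of $D_1v-iD_2v=2(\partial v+a_vv)$. ∎

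### 3.4. Proof of Theorem 2(i) and (ii)

#### 3.4.1. Quantization of the flux

**Proposition 3.5 (Self-dual states).** *The nonzero $v\in H^1$ with $E(v)=2\pi N(v)$ are precisely the functions*
$$v=\sqrt{2/\pi}\;\overline W/h,$$
*where $P,Q$ are coprime, linearly independent polynomials. They satisfy $M(v)=2\deg(P,Q)$ and $a_v=\partial\log h$.*

*Proof.* Given such $P,Q$, define $a,b$ by (2.1) and put $v=\sqrt{2/\pi}\,\bar b$. Linear independence means that $b\not\equiv0$, so Proposition 2.3 gives $M(v)=2\deg(P,Q)$. By (1.2), $\partial v=-av$. Since $a$ is smooth and $O(1/|z|)$ at infinity, $\partial v\in L^2$, and Plancherel's theorem gives $v\in H^1$.

By (1.2) and (3.7), $a-a_v$ is entire. It vanishes at infinity, so $a=a_v$. Now (3.8) gives $E(v)=2\pi N(v)$.

Conversely, let $v\ne0$ satisfy $E(v)=2\pi N(v)$. Then $v/\|v\|_2$ is a minimizer for $\gamma_*(M(v))$. So $v$ is smooth by Lemma 3.3, and $a_v$ is smooth by (3.7). Equations (3.7) and (3.8) say that $a=a_v$ and $b=\sqrt{\pi/2}\,\bar v$ solve (1.2).

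Propositions 2.2 and 2.3 give (2.1) with $(P,Q)=e^g(p,q)$. Consequently,
$$g'=a_v-\partial\log(|p|^2+|q|^2)\to0\qquad\text{as }|z|\to\infty.$$
Thus $g$ is constant, and $P,Q$ are coprime polynomials. They are linearly independent because $b\not\equiv0$. ∎

#### 3.4.2. The range $\beta\ge2$

**Lemma 3.6 (Relaxing the mass).** *If $\beta>0$ and $M(v)\le\beta$, then $E(v)\ge\kappa(\beta)N(v)$.*

*Proof.* Choose $w\in C_c^\infty$ with $M(w)=\beta-M(v)$, and set $w_n=n^{-1}w(\cdot/n)$. Then $w_n\rightharpoonup0$ in $H^1$, and both $E(w_n)$ and $N(w_n)$ tend to zero. Let $n\to\infty$ in
$$E(v+w_n)\ge\kappa\big(M(v+w_n)\big)\,N(v+w_n),$$
using Lemma 3.2 and the continuity of $\kappa$. ∎

The pair $(P,Q)=(z,1)$ gives a self-dual state of mass $2$. Lemmas 3.4 and 3.6 therefore show that $\kappa(\beta)=2\pi$ for all $\beta\ge2$. As $\gamma_*$ is even, locally Lipschitz and linear on $[2,\infty)$, it is globally Lipschitz.

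For $\beta\ge2$, a normalized $u$ is thus a minimizer exactly when $\sqrt\beta\,u$ is self-dual. By Proposition 3.5, this means that $u=u_{P,Q}$ with $\beta=2\deg(P,Q)$. Each value $\beta=2n$ occurs, for instance with $(P,Q)=(z^n,1)$.

#### 3.4.3. The range $0<\beta<2$

**Lemma 3.7 (The relaxed infimum is attained).** *For each $\beta>0$ there is $v\in H^1$ with $0<M(v)\le\beta$ and $E(v)=\kappa(\beta)N(v)$.*

*Proof.* Take a minimizing sequence with $M(v_n)=\beta$, dilated so that $N(v_n)=1$. It is bounded in $H^1$, by (3.4) with $\beta'=0$. Summing the Sobolev inequality over the unit lattice squares $S$ gives
$$1=\sum_S\|v_n\|_{L^4(S)}^4\le C\|v_n\|_{H^1}^2\,\sup_S\|v_n\|_{L^4(S)}^2.$$
After translating and passing to a subsequence, Rellich's theorem therefore yields $v_n\rightharpoonup v\ne0$ in $H^1$, with $M(v)\le\beta$.

Put $w_n=v_n-v$ and $F=E-\kappa(\beta)N$. By Lemma 3.2,
$$M(w_n)\to\beta-M(v)<\beta,\qquad F(v)+F(w_n)\to0.$$
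By Lemma 3.6, $F(v)\ge0$, and $F(w_n)\ge0$ for large $n$. Hence $F(v)=0$. ∎

Fix $0<\beta<2$, take $v$ from Lemma 3.7, and write $m=M(v)$. The three remaining claims follow from this function.

*The bound $\gamma_*(\beta)>2\pi\beta$.* If $\kappa(\beta)=2\pi$, then $v$ is self-dual. Proposition 3.5 gives $m\ge2$, contradicting $m\le\beta<2$.

*The bound $\gamma_*(\beta)>C_{\rm LGN}$.* Apply the decomposition (3.3) to $Dv$. If $\eta$ vanished identically, then $\overline{D_1v}\,D_2v$ would be real, and (3.8) would force $N(v)=0$. Hence
$$\kappa(\beta)N(v)=E(v)>\|\nabla|v|\|_2^2\ge\frac{C_{\rm LGN}}mN(v)\ge\frac{C_{\rm LGN}}\beta N(v).$$

*Existence for $\beta\le1/2$.* Put $u=v/\sqrt m$. For $s>0$,
$$R(s):=\frac{E(\sqrt s\,u)}{N(\sqrt s\,u)}=\frac{s^{-1}\|\nabla u\|_2^2+c+s\,\|A[|u|^2]u\|_2^2}{N(u)},$$
where $c$ does not depend on $s$. By (3.4), $\|A[|u|^2]u\|_2^2\le4\|\nabla u\|_2^2$, so $R'<0$ on $(0,1/2)$. If $m<\beta$, we would get
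$$\kappa(\beta)\le R(\beta)<R(m)=\kappa(\beta).$$
Thus $m=\beta$, and $u$ is a minimizer.

Together with Lemma 3.3, this proves parts (i) and (ii). ∎

### 3.5. Symmetries of minimizers

Suppose that $(P,Q)=t\Lambda(\tilde P,\tilde Q)$ with $t>0$ and $\Lambda\in\mathrm U(2)$. Then $h=t^2\tilde h$ and $W=t^2(\det\Lambda)\tilde W$, so
$$u_{P,Q}=\overline{\det\Lambda}\;u_{\tilde P,\tilde Q}. \tag{3.9}$$
In particular, the two minimizers agree when $\Lambda\in\mathrm{SU}(2)$.

Conversely, suppose that $u_{P,Q}=u_{\tilde P,\tilde Q}$. Proposition 3.5 gives $\partial\log h=\partial\log\tilde h$, so $h=t^2\tilde h$ for some $t>0$. By Theorem 1(ii), $(P,Q)=t\Lambda(\tilde P,\tilde Q)$ with $\Lambda\in\mathrm U(2)$, and (3.9) forces $\det\Lambda=1$. This proves part (iii) and completes the proof of Theorem 2. ∎
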